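\documentclass{amsart}

\usepackage[a4paper,centering,textwidth=145mm,textheight=195mm]{geometry}
\usepackage{amssymb}

\newcommand{\bil}[1]{{\langle{#1}\rangle}}
\newcommand{\bpf}[1]{{\langle\!\langle{#1}\rangle\!\rangle}}

\DeclareMathOperator{\Symd}{Symd}
\DeclareMathOperator{\Srp}{Srp}
\DeclareMathOperator{\Nrp}{Nrp}
\DeclareMathOperator{\Prp}{Prp}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\disc}{disc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\title[Discriminant Pfister forms and transfers]{Discriminant Pfister
  forms and transfers of Albert forms in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

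\begin{abstract}
  Qu\'eguiner-Mathieu and Tignol attach an invariant $\Delta$ to
  central simple algebras of degree~$8$ and exponent~$2$ in
  characteristic~$2$. Their main theorem, on which the definition
  rests, compares the discriminant Pfister forms of two symplectic
  involutions. We give a short proof of this theorem by expanding a
  Pfaffian and taking Galois invariants. It uses neither index
  reduction nor function fields, and it yields a comparison formula
  in every degree divisible by~$4$.
\end{abstract}

\maketitle

Let $A$ be a central simple algebra of degree~$8$ over a field $F$ of
characteristic~$2$. Every symplectic involution $\sigma$ on $A$ has a
\emph{discriminant Pfister form} $\pi(\sigma)$, a $3$-fold quadratic
Pfister form introduced by Becher--Grenier-Boley--Tignol~\cite{BGBT};
see also~\cite{CRAS}. Qu\'eguiner-Mathieu--Tignol prove
in~\cite[Th.~1.2]{QT} that for a second symplectic involution
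$\sigma'=\Int(w)\circ\sigma$,
\begin{equation}
  \label{eq:goal}
  \pi(\sigma')\equiv\pi(\sigma)+\bpf{\Nrp_\sigma(w)}q_A
  \bmod I^4_q(F),
\end{equation}
where $q_A\in I^2_q(F)$ has Clifford invariant $[A]$. This congruence
is what makes their invariant $\Delta(A)$ well defined. The purpose of
this note is to give a simpler proof of it, see
Theorem~\ref{thm:main}. We do not revisit the descent criteria and the
examples of~\cite{QT}.

The proof in~\cite{QT} follows the method used by
Garibaldi--Parimala--Tignol~\cite[\S2]{GPT} in characteristic different
from~$2$. It first settles the case where $A$ has zero divisors, by
comparing $\sigma$ with a hyperbolic involution. For a division
algebra, it then uses Rowen's theorem~\cite{Rowen} that $[A]$ is a sum
of four quaternion classes in order to lower the index over the
function fields of two successive Albert quadrics. It returns to $F$
by an injectivity theorem of Hu--Laghribi--Sun~\cite[Th.~5.6]{HLS},
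which in turn depends on Kato's isomorphism and on the computation by
Aravire--Jacob of the kernel of degree~$3$ cohomology over the function
field of a conic.

None of these three steps is needed below, and the index of $A$ plays
no role. By a density argument, we may suppose that $w$ has four
distinct eigenvalues $\lambda_1,\dots,\lambda_4$. Over its field of
definition, each pair $\{\lambda_i,\lambda_j\}$ cuts out of $A$ an
algebra of degree~$4$ in the Brauer class of $A$. Passing from $\sigma$
to $\sigma'$ multiplies the Albert form of this algebra by
$\lambda_i\lambda_j$. Transfer to $F$ turns this observation into an
identity in the Witt group (Proposition~\ref{prop:exact}), and
\eqref{eq:goal} comes down to
\[
  \prod_{i<j}\lambda_i\lambda_j=\Nrp_\sigma(w)^3.
\]
The identity is established in Section~\ref{sec:albert}, and the
theorem is derived from it in Section~\ref{sec:Delta}.

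Several ingredients are borrowed. In characteristic different from~$2$,
Berhuy--Monsurr\`o--Tignol~\cite{BMT} already compare symplectic
involutions through their trace forms. The decomposition we use is the
classical Peirce decomposition. Along a biquadratic subalgebra it is a
basic tool in~\cite{GPT}, \cite{BGBT} and~\cite{CRAS}, and our
coordinates are those of the proof of~\cite[Prop.~4]{CRAS}. Transfers
of Albert forms from a \emph{quadratic} extension, and the effect of
scaling on them, occur in Barry--Chapman--Laghribi~\cite[\S3]{BaCL} and
Laghribi--Lorenz~\cite[\S3]{LL}. The closest precedent
is~\cite[Prop.~3.1 and~3.4]{QT}, where such transfers serve to compare
two involutions that restrict to symplectic involutions on the
centralizer of a common quadratic subfield. What we add is the use of
the pairs of eigenvalues of $w$, which makes a common quadratic
subfield unnecessary.

\subsection*{Notation}

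All fields have characteristic~$2$. As in~\cite{EKM}, $I(F)$ is the
fundamental ideal of the Witt ring of bilinear forms, $I_q(F)$ is the
Witt group of nonsingular quadratic forms, and
$I^{n+1}_q(F)=I^n(F)\cdot I_q(F)$. These groups are killed by~$2$. A bar
denotes the class in $\overline I^n_q(F)=I^n_q(F)/I^{n+1}_q(F)$. We
write $\bpf a$ for the bilinear form $\bil{1,a}$ and $[a,b]$ for the
quadratic form $aX^2+XY+bY^2$. The determinant and the Clifford
invariant $e_2$ induce isomorphisms
\begin{equation}
  \label{eq:low}
  I(F)/I^2(F)\simeq F^\times/F^{\times2}
  \qquad\text{and}\qquad
  \overline I^2_q(F)\simeq\Br_2(F),
\end{equation}
see~\cite[Prop.~4.13 and Th.~16.3]{EKM}. The second one is due to Sah.
For an algebra $A$ with $2[A]=0$, it provides a form $q_A\in I^2_q(F)$
with $e_2(q_A)=[A]$, unique modulo $I^3_q(F)$.

For a finite separable extension $M/F$, let $T_{M/F}$ denote the trace,
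and also the transfer of forms along the trace. Frobenius
reciprocity~\cite[Prop.~20.2]{EKM} states that
\[
  T_{M/F}(b_M\cdot\varphi)=b\cdot T_{M/F}(\varphi)
  \qquad\text{and}\qquad
  T_{M/F}(\beta\cdot q_M)=T_{M/F}(\beta)\cdot q
\]
for a bilinear form $b$ and a quadratic form $q$ over $F$, and a
bilinear form $\beta$ and a quadratic form $\varphi$ over $M$.

For the following facts, see~\cite[(2.6), (2.7), (2.10)]{BoI}. An
$F$-linear involution $\sigma$ on a central simple $F$-algebra $A$ of
degree~$2m$ is symplectic exactly when
$\Symd(\sigma)=\{y+\sigma(y)\mid y\in A\}$ contains~$1$. The symplectic
involutions on $A$ are then the $\sigma'=\Int(w)\circ\sigma$ with
$w\in\Symd(\sigma)$ invertible. Evaluating $x+\sigma'(x)$ at $x=wy$ and
at $x=yw^{-1}$ gives
\begin{equation}
  \label{eq:Symd}
  \Symd(\sigma')=w\Symd(\sigma)=\Symd(\sigma)w^{-1}.
\end{equation}
For $x\in\Symd(\sigma)$, let $\Prp_{\sigma,x}\in F[X]$ be the square
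root of the reduced characteristic polynomial of $x$. Its constant term
$\Nrp_\sigma(x)$ is the unique square root of $\Nrd_A(x)$, and its
coefficient of $X^{m-2}$ is a quadratic form $\Srp_\sigma(x)$. When
$\deg A=4$, the form $\Srp_\sigma=\Nrp_\sigma$ is an \emph{Albert form}
of $A$ by~\cite[(16.8)]{BoI}: it is nonsingular of dimension~$6$, lies
in $I^2_q(F)$, and has Clifford invariant $[A]$.

\section{Transfers of Albert forms}
\label{sec:albert}

In this section, $\sigma$ is a symplectic involution on a central
simple $F$-algebra $A$ of degree~$2m$, with $m$ even. Let $F_s$ be a
separable closure of $F$, with Galois group $\Gamma$. A subscript $s$
indicates scalar extension to $F_s$, and we identify $A_s=\End(V)$. We
begin with a computation in the split case.

\begin{lemma}
  \label{lem:pf}
  Let $\tau$ be the involution on $\End(V)$ adjoint to a nonsingular
  alternating form, and let $V=V_1\perp\dots\perp V_m$ be a
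  decomposition into planes. Choose a symplectic basis of each $V_i$,
  and write $x\in\Symd(\tau)$ as an array of $2\times2$ blocks
  $x_{ij}$. Then each diagonal block is a scalar $x_i$, the $x_i$ and
  the entries of the $x_{ij}$ for $i<j$ are linear coordinates on
  $\Symd(\tau)$, and
  \begin{equation}
    \label{eq:pf}
    \Srp_\tau(x)=\sum_{i<j}\bigl(x_ix_j+\det x_{ij}\bigr).
  \end{equation}
\end{lemma}

\begin{proof}
  The Gram matrix $J$ is block diagonal with blocks
  $\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$, and
  $\tau(y)=Jy^tJ$. Hence $J(y+\tau(y))=Jy+(Jy)^t$, so
  $x\in\Symd(\tau)$ if and only if $Jx$ is alternating. This proves the
  first two assertions. Comparing squares, we also get
  $\Prp_{\tau,x}(X)=\Pf(XJ+Jx)$.

  In characteristic~$2$, the Pfaffian is the sum, over the partitions
  of $\{1,\dots,2m\}$ into pairs, of the products of the corresponding
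  entries. Here $X$ occurs only at the pairs $\{2i-1,2i\}$, where the
  entry is $X+x_i$. A term in $X^{m-2}$ arises by selecting $X$ at all
  but two of these pairs, say the $i$-th and the $j$-th. The three ways
  to pair off the remaining four indices contribute
  $x_ix_j+\det x_{ij}$.
\end{proof}

In particular $\Srp_\sigma$ is nonsingular, as is known
from~\cite{CRAS}. Indeed, the polar form of $\sum_{i<j}x_ix_j$ has
matrix $1+U$, where all the entries of $U$ are~$1$, and $U^2=mU=0$.

Call $w\in\Symd(\sigma)$ \emph{regular} if $\Prp_{\sigma,w}$ has $m$
distinct nonzero roots $\lambda_1,\dots,\lambda_m\in F_s$. The group
$\Gamma$ permutes these roots, hence also the two-element subsets
$P=\{i,j\}$ of $\{1,\dots,m\}$. Let $R$ be a set of representatives of
the orbits of these subsets. Write $\Gamma_P$ for the stabilizer of
$P$ and $F_P$ for the fixed field of $\Gamma_P$, and put
$\lambda_P=\lambda_i\lambda_j\in F_P^\times$.

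\begin{prop}
  \label{prop:exact}
  Let $w\in\Symd(\sigma)$ be regular and $\sigma'=\Int(w)\circ\sigma$.
  There are Albert forms $\alpha_P\in I^2_q(F_P)$ with
  $e_2(\alpha_P)=[A_{F_P}]$ such that
  \[
    \Srp_\sigma+\Srp_{\sigma'}
    =\sum_{P\in R}T_{F_P/F}\bigl(\bpf{\lambda_P}\alpha_P\bigr)
    \qquad\text{in $I_q(F)$.}
  \]
\end{prop}

\begin{proof}
  The characteristic polynomial of $w$ on $V$ is
  $\prod_i(X-\lambda_i)^2$, so its generalized eigenspaces $V_i$ are
  planes. The corresponding projections $p_i\in A_s$ are polynomials in
  $w$, and $\Gamma$ permutes them as it permutes the $\lambda_i$. For
  $P=\{i,j\}$, the idempotent $p_P=p_i+p_j$ therefore lies in
  $A_{F_P}$, and
  \[
    B_P=p_PA_{F_P}p_P
  \]
  is a central simple $F_P$-algebra of degree~$4$, Brauer-equivalent to
  $A_{F_P}$.

  Let $\tau$ be either $\sigma$ or $\sigma'$. Since $\tau$ fixes $w$,
  it fixes each $p_i$. Thus, the $V_i$ are pairwise orthogonal for the
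  alternating form to which $\tau_s$ is adjoint, and $\tau$ induces a
  symplectic involution $\tau_P$ on $B_P$, with
  $\Symd(\tau_P)=p_P\Symd(\tau)_{F_P}\,p_P$. Let
  \[
    E=\bigoplus_{i=1}^mF_sp_i,\qquad E_P=F_sp_i\oplus F_sp_j,\qquad
    W_P=\Symd(\tau)_s\cap(p_iA_sp_j+p_jA_sp_i).
  \]
  Apply Lemma~\ref{lem:pf} to $V$ and to $V_i\perp V_j$. It shows that
  over $F_s$ the form $\Nrp_{\tau_P}$ is a restriction of $\Srp_\tau$,
  and that the direct sums
  \begin{equation}
    \label{eq:Peirce}
    \Symd(\tau)_s=E\oplus\bigoplus_PW_P
    \qquad\text{and}\qquad
    \Symd(\tau_P)_s=E_P\oplus W_P
  \end{equation}
  are orthogonal. On $E$, the form is
  $\sum x_ip_i\mapsto\sum_{i<j}x_ix_j$. Its restrictions $\theta$ to
  the $F$-space $E^\Gamma$ and $\theta_P$ to the $F_P$-space
  $E_P^{\Gamma_P}$ are therefore the same for $\tau=\sigma$ and for
  $\tau=\sigma'$.

  Let $\nu_P$ be the restriction of $\Nrp_{\tau_P}$ to
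  $W_P^{\Gamma_P}$. Since $\gamma(W_P)=W_{\gamma P}$ for
  $\gamma\in\Gamma$, the map
  $x\mapsto\sum_{\gamma\in\Gamma/\Gamma_P}\gamma(x)$ is an $F$-linear
  bijection from $W_P^{\Gamma_P}$ onto the space of $\Gamma$-invariants
  in $\bigoplus_{Q\in\Gamma P}W_Q$. By orthogonality,
  \[
    \Srp_\tau\Bigl(\sum_{\gamma\in\Gamma/\Gamma_P}\gamma(x)\Bigr)
    =\sum_{\gamma\in\Gamma/\Gamma_P}\gamma\bigl(\nu_P(x)\bigr)
    =T_{F_P/F}\bigl(\nu_P(x)\bigr).
  \]
  Taking invariants in~\eqref{eq:Peirce}, under $\Gamma$ and $\Gamma_P$
  respectively, we obtain
  \[
    \Srp_\tau=\theta+\sum_{P\in R}T_{F_P/F}(\nu_P)
    \qquad\text{and}\qquad
    \Nrp_{\tau_P}=\theta_P+\nu_P.
  \]
  These equations make sense in the Witt groups, because orthogonal
  summands of nonsingular forms are nonsingular. Eliminate $\nu_P$, and
  add the results for $\tau=\sigma$ and $\tau=\sigma'$. The terms
  involving $\theta$ and $\theta_P$ cancel, and what remains is
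  \begin{equation}
    \label{eq:sum}
    \Srp_\sigma+\Srp_{\sigma'}
    =\sum_{P\in R}T_{F_P/F}\bigl(\Nrp_{\sigma_P}+\Nrp_{\sigma'_P}\bigr).
  \end{equation}

  As $w$ commutes with $p_P$, it follows from~\eqref{eq:Symd} that
  $x\mapsto wx$ maps $\Symd(\sigma_P)$ bijectively onto
  $\Symd(\sigma'_P)$. This map multiplies reduced norms in $B_P$ by
  $\Nrd_{B_P}(wp_P)=\lambda_P^2$. Taking square roots gives
  $\Nrp_{\sigma'_P}\simeq\bil{\lambda_P}\Nrp_{\sigma_P}$, so
  \eqref{eq:sum} is the required identity, with
  $\alpha_P=\Nrp_{\sigma_P}$.
\end{proof}

\section{The invariant $\Delta$}
\label{sec:Delta}

For a symplectic involution $\sigma$ on an algebra of degree~$8$,
Tignol shows in~\cite[Th.~1]{CRAS} that there are a unique $3$-fold
quadratic Pfister form $\pi(\sigma)$ and a unique $5$-fold quadratic
Pfister form $\widehat\pi(\sigma)$ such that
\begin{equation}
  \label{eq:defpi}
  \Srp_\sigma=[1,1]+\pi(\sigma)+\widehat\pi(\sigma)
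  \qquad\text{in $I_q(F)$.}
\end{equation}
This is one of the two equivalent definitions of the discriminant
Pfister form recalled in~\cite[\S1]{QT}, and we need nothing else
about $\pi(\sigma)$.

It remains to read Proposition~\ref{prop:exact} modulo $I^4_q(F)$. The
projection formula that does this is well known; compare
Aravire--Baeza~\cite{AB}, \cite[Cor.~21.5]{EKM}
and~\cite[Lemma~4.2]{QT}. We include a proof.

\begin{lemma}
  \label{lem:transfer}
  Let $M/F$ be a finite separable field extension, and let
  $\alpha\in I^2_q(M)$ and $q\in I^2_q(F)$ satisfy
  $e_2(\alpha)=e_2(q_M)$. For every $\lambda\in M^\times$,
  \[
    T_{M/F}\bigl(\bpf\lambda\alpha\bigr)\equiv
    \bpf{N_{M/F}(\lambda)}q\bmod I^4_q(F).
  \]
\end{lemma}

\begin{proof}
  We first check that $T_{M/F}$ maps $I^4_q(M)$ into $I^4_q(F)$. By
  separability, $M$ is spanned over $F$ by its squares. The Witt class
  of $[x,y]$ is additive in $y$, and $[x,c^2f]\simeq\bil f[1,c^2fx]$
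  for $c\in M^\times$ and $f\in F^\times$. Hence every
  $\varphi\in I_q(M)$ is a sum $\sum_k\bil{f_k}[1,a_k]$ with
  $f_k\in F^\times$ and $a_k\in M$. If $\varphi\in I^2_q(M)$, then its
  Arf invariant is trivial, so $\sum_k[1,a_k]=[1,\sum_ka_k]=0$ and
  $\varphi=\sum_k\bpf{f_k}[1,a_k]$. Thus
  $I(M)\cdot I_q(M)=I(F)\cdot I_q(M)$. Iterating, we get
  $I^4_q(M)=I^3(F)\cdot I_q(M)$, and the claim follows by Frobenius
  reciprocity.

  Now $\alpha\equiv q_M\bmod I^3_q(M)$ by~\eqref{eq:low}, hence
  \[
    T_{M/F}\bigl(\bpf\lambda\alpha\bigr)\equiv
    T_{M/F}\bigl(\bpf\lambda q_M\bigr)
    =T_{M/F}\bigl(\bpf\lambda\bigr)\cdot q\bmod I^4_q(F).
  \]
  The Gram matrix of $T_{M/F}(\bil\lambda)$ is the product of that of
  $T_{M/F}(\bil1)$ and the matrix of multiplication by $\lambda$.
  The even-dimensional form $T_{M/F}(\bpf\lambda)$ therefore has
  determinant $N_{M/F}(\lambda)$ modulo squares. By~\eqref{eq:low}, it
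  is congruent to $\bpf{N_{M/F}(\lambda)}$ modulo $I^2(F)$.
\end{proof}

The second assertion of the following theorem is~\cite[Th.~1.2]{QT}.

\begin{thm}
  \label{thm:main}
  Let $A$ be a central simple $F$-algebra of degree~$2m$ with $m$ even,
  carrying symplectic involutions $\sigma$ and
  $\sigma'=\Int(w)\circ\sigma$, where $w\in\Symd(\sigma)$ is
  invertible. Then
  \begin{equation}
    \label{eq:main}
    \Srp_\sigma+\Srp_{\sigma'}\equiv\bpf{\Nrp_\sigma(w)}q_A
    \bmod I^4_q(F).
  \end{equation}
  In particular, if $\deg A=8$, then
  \[
    \overline{\pi(\sigma')}=\overline{\bpf{\Nrp_\sigma(w)}q_A}
    +\overline{\pi(\sigma)}\qquad\text{in $\overline I^3_q(F)$.}
  \]
\end{thm}

\begin{proof}
  Suppose first that $w$ is regular. By Proposition~\ref{prop:exact},
  Lemma~\ref{lem:transfer} and~\eqref{eq:low}, the left side
  of~\eqref{eq:main} is congruent to $\bpf cq_A$, where
  \[
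    c=\prod_{P\in R}N_{F_P/F}(\lambda_P)
    =\prod_{i<j}\lambda_i\lambda_j=\Nrp_\sigma(w)^{m-1}.
  \]
  Since $m-1$ is odd, \eqref{eq:main} follows.

  Now let $w$ be arbitrary. If $F$ is finite, both sides
  of~\eqref{eq:main} vanish: $\sigma$ and $\sigma'$ are conjugate
  because $A$ is split, and $\Nrp_\sigma(w)$ is a square. Assume $F$ is
  infinite. For $\tau=\sigma$ or $\sigma'$, an element
  $x\in\Symd(\tau)$ is regular if and only if the polynomial
  \[
    d_\tau(x)=\Nrp_\tau(x)\disc(\Prp_{\tau,x})
  \]
  does not vanish at $x$. This polynomial is nonzero, as we see over
  $F_s$ by taking in Lemma~\ref{lem:pf} a diagonal element with
  distinct nonzero $x_i$. By~\eqref{eq:Symd}, the map
  $u\mapsto uw^{-1}$ is a linear bijection from $\Symd(\sigma)$ to
  $\Symd(\sigma')$. We may therefore choose $u\in\Symd(\sigma)$ with
  $d_\sigma(u)\,d_{\sigma'}(uw^{-1})\neq0$. Put
  \[
    \sigma''=\Int(u)\circ\sigma=\Int(uw^{-1})\circ\sigma'.
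  \]
  The regular case yields, modulo $I^4_q(F)$,
  \[
    \Srp_\sigma+\Srp_{\sigma''}\equiv\bpf{\Nrp_\sigma(u)}q_A
    \qquad\text{and}\qquad
    \Srp_{\sigma'}+\Srp_{\sigma''}\equiv
    \bpf{\Nrp_{\sigma'}(uw^{-1})}q_A.
  \]
  Multiplicativity of the reduced norm gives
  $\Nrp_{\sigma'}(uw^{-1})=\Nrp_\sigma(u)\Nrp_\sigma(w)^{-1}$, so the
  sum of these two congruences is~\eqref{eq:main}.

  Finally, if $\deg A=8$, then~\eqref{eq:defpi} shows that
  $\Srp_\sigma+\Srp_{\sigma'}\equiv\pi(\sigma)+\pi(\sigma')$ modulo
  $I^5_q(F)$, and the second assertion follows from the first.
\end{proof}

\begin{remark}
  When $\deg A=8$ and $2[A]=0$, Theorem~\ref{thm:main} shows that the
  class of $\pi(\sigma)$ in
  $\overline I^3_q(F)/\overline{\bpf{F^\times}q_A}$ is the same for all
  symplectic involutions $\sigma$ on $A$. This class is the invariant
  $\Delta(A)$ of~\cite[Def.~1.3]{QT}.
\end{remark}

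\begin{thebibliography}{99}

\bibitem{AB}
R.~Aravire and R.~Baeza,
The behavior of the $\nu$-invariant of a field of characteristic~$2$
under finite extensions,
\emph{Rocky Mountain J. Math.} \textbf{19} (1989), 589--600.

\bibitem{BaCL}
D.~Barry, A.~Chapman and A.~Laghribi,
The descent of biquaternion algebras in characteristic two,
\emph{Israel J. Math.} \textbf{235} (2020), 295--323.

\bibitem{BGBT}
K.~J. Becher, N.~Grenier-Boley and J.-P. Tignol,
The discriminant Pfister form of an algebra with involution of capacity
four, arXiv:2008.08953.

\bibitem{BMT}
G.~Berhuy, M.~Monsurr\`o and J.-P. Tignol,
The discriminant of a symplectic involution,
\emph{Pacific J. Math.} \textbf{209} (2003), 201--218.

\bibitem{EKM}
R.~Elman, N.~Karpenko and A.~Merkurjev,
\emph{The algebraic and geometric theory of quadratic forms},
Amer. Math. Soc. Colloq. Publ. \textbf{56}, Providence, RI, 2008.

\bibitem{GPT}
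S.~Garibaldi, R.~Parimala and J.-P. Tignol,
Discriminant of symplectic involutions,
\emph{Pure Appl. Math. Q.} \textbf{5} (2009), 349--374.

\bibitem{HLS}
Y.~Hu, A.~Laghribi and P.~Sun,
Chow groups of quadrics in characteristic two, arXiv:2101.03001.

\bibitem{BoI}
M.-A. Knus, A.~Merkurjev, M.~Rost and J.-P. Tignol,
\emph{The book of involutions},
Amer. Math. Soc. Colloq. Publ. \textbf{44}, Providence, RI, 1998.

\bibitem{LL}
A.~Laghribi and N.~Lorenz,
A cohomological invariant for algebras of degree~$8$ and exponent~$2$
in characteristic~$2$, arXiv:2602.19675.

\bibitem{QT}
A.~Qu\'eguiner-Mathieu and J.-P. Tignol,
Descent and decomposability of algebras of exponent~$2$ in
characteristic~$2$, arXiv:2610.40673.

\bibitem{Rowen}
L.~H. Rowen,
Division algebras of exponent~$2$ and characteristic~$2$,
\emph{J. Algebra} \textbf{90} (1984), 71--83.

\bibitem{CRAS}
J.-P. Tignol,
Invariants de Witt des involutions de bas degr\'e en
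caract\'eristique~$2$,
\emph{C. R. Math. Acad. Sci. Paris} \textbf{362} (2024), 1261--1271.

\end{thebibliography}

\end{document}
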